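\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\BC}{{\mathbb{C}}}
\newcommand{\BP}{{\mathbb{P}}}
\newcommand{\CO}{{\mathcal{O}}}
\newcommand{\Fg}{{\mathfrak{g}}}
\newcommand{\so}{{\mathfrak{so}}}
\newcommand{\nilp}{\operatorname{nilp}}

\begin{document}
\title[Chern classes and type II monodromy]{Chern classes and type II monodromy of hyper-K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a partial result toward Nagai's conjecture. For a type II degeneration of hyper-K\"ahler manifolds of dimension $2n$ and of any deformation type, the logarithm of the monodromy has nilpotency index at most $n-a$ on the ideal generated by $c_{2a},\dots,c_{2n}$. This is the bound that the conjecture predicts for all of $H^{2n+2a}$. As a consequence, the conjecture follows from a Lefschetz property of the classes $c_{2a}$ with $2\le a\le (n+1)/3$. We do not prove that property.
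\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\subsection{Degenerations}
Varieties are defined over $\BC$, and cohomology has complex coefficients. A \emph{hyper-K\"ahler manifold} is a simply connected compact K\"ahler manifold $M$ for which $H^0(M,\Omega^2_M)$ is generated by a symplectic form $\sigma$. We write $\dim M=2n$ and $c_j=c_j(T_M)$.

Suppose that $M$ is a smooth fiber of a projective degeneration over a disc. After base change the monodromy is unipotent. Let $N$ be its logarithm on $H^*(M)$. For an $N$-stable subspace $V$, put
\[
\nilp(V)=\min\{k\ge 0: N^{k+1}V=0\}.
\]
The degeneration has \emph{type} I, II, or III according as $\nilp(H^2(M))$ is $0$, $1$, or $2$.

\subsection{Nagai's conjecture}
The type is expected to determine the nilpotency index in every even degree.

\begin{conj}[Nagai \cite{Na}]\label{nagai}
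For $k\le n$, we have
\[
\nilp(H^{2k}(M))=k\cdot\nilp(H^2(M)).
\]
\end{conj}

Types I and III are settled; see \cite{Na,KLSV,So}. In type II, Green, Kim, Laza, and Robles \cite{GKLR} translated the conjecture into an inequality for highest weights and checked it for the known deformation types. Huybrechts and Mauri \cite{HM} proved it in the middle degree for every deformation type.

The inequality $\ge$ always holds, because $\mathrm{Sym}^kH^2(M)$ embeds in $H^{2k}(M)$. By hard Lefschetz, the type II case is therefore the assertion
\begin{equation}\label{target}
N^{n-a+1}H^{2n+2a}(M)=0,\qquad 0\le a\le n.
\end{equation}

\subsection{Main results}
Consider the ideals
\[
J_a=(c_{2a},c_{2a+2},\dots,c_{2n})\subset H^*(M),\qquad 0\le a\le n.
\]

\begin{thm}\label{main}
For every type II degeneration, we have
\begin{equation}\label{maineq}
N^{n-a+1}J_a=0.
\end{equation}
If $\int_M c_{2a}\,\alpha^{2n-2a}\ne0$ for some $\alpha\in H^2(M)$, then $\nilp(J_a)=n-a$.
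\end{thm}

In particular, (\ref{target}) holds on the image of
\begin{equation}\label{lef}
c_{2a}\cup{}:H^{2n-2a}(M)\to H^{2n+2a}(M),
\end{equation}
which is a map between spaces of equal dimension. The next result shows that only small values of $a$ matter. Thus one need not know, for example, that the Euler number $\int_Mc_{2n}$ is nonzero.

\begin{thm}\label{second}
Suppose that Conjecture \ref{nagai} fails for a type II degeneration. Then there are an integer $a$ with
\[
2\le a\le \frac{n+1}{3}
\]
and a nonzero class $x\in H^{2n-2a}(M)$ such that $J_a\cdot x=0$.
\end{thm}

\begin{cor}\label{cor}
If (\ref{lef}) is injective for $2\le a\le (n+1)/3$, then Conjecture \ref{nagai} holds for every degeneration of $M$. For $\dim M\le 14$, this condition involves at most the class $c_4$.
\end{cor}

These results fall short of Conjecture \ref{nagai}. Theorems \ref{main} and \ref{second} are unconditional, and to my knowledge they do not appear in the literature. I do not know how to prove the hypothesis of Corollary \ref{cor} in general.

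\subsection{Idea of the proof}
The operator $N$ is determined by an isotropic plane in $H^2(M)$. Over $\BC$ all such planes are conjugate under ring automorphisms of $H^*(M)$ that fix the Chern classes. Exchanging isotropic classes in this way is a technique used by Shen and Yin \cite{SY} and, for type II monodromy, by Huybrechts and Mauri \cite{HM}.

The recent proofs of the SYZ conjecture and of the smoothness of the base allow us to deform $M$ to a Lagrangian fibration $\pi:M\to\BP^n$. We choose the plane spanned by $\bar\sigma$ and the pullback of the hyperplane class. Then $N$ becomes contraction with a Kodaira--Spencer class that comes from the base, so $N^k$ kills every class supported over a subvariety of dimension less than $k$.

It remains to see that $c_{2a}$ is supported over a subvariety of codimension $a$. The localization of Chern classes along the rank strata of $d\pi$ is due to Voisin \cite{Vo}. We include a proof of the cohomological statement that we need.

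\section{The Looijenga--Lunts--Verbitsky algebra}\label{sec1}

We first reduce Theorem \ref{main} to a statement about one conveniently chosen operator. Let $M$ be a hyper-K\"ahler manifold, with Beauville--Bogomolov form $(-,-)$.

\subsection{Known results}\label{known}
Let $\Fg\subset\mathrm{End}(H^*(M))$ be the Lie algebra generated by all Lefschetz triples. We use the following facts from \cite{LL,Ve}; see also \cite{GKLR}.
\begin{enumerate}
\item[(i)] There is an isomorphism $\Fg\simeq\so(b_2+2)$. The degree $0$ part of $\Fg$ is the sum of the line spanned by the grading operator and a subalgebra $\bar\Fg$, which restriction to $H^2(M)$ identifies with $\so(H^2(M))$.
\item[(ii)] The algebra $\bar\Fg$ acts by derivations and annihilates the Chern classes. It contains the operator that acts by $(p-q)/2$ on $H^{p,q}(M)$.
\item[(iii)] The algebra $\Fg$ contains multiplication $L_\alpha$ by every $\alpha\in H^2(M)$. It also contains the operator $\Lambda_\sigma$ induced on Dolbeault cohomology by contraction with $\sigma^{-1}$.
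\item[(iv)] The subalgebra generated by $H^2(M)$ is an irreducible $\Fg$-module of highest weight $(n,0,\dots,0)$.
\end{enumerate}

By a theorem of Soldatenkov \cite{So} (see also \cite{GKLR}), the logarithm of the monodromy of a projective degeneration belongs to $\bar\Fg$.

\subsection{Operators of type II}
For $u,v\in H^2(M)$, let $N_{u,v}\in\bar\Fg$ be the element whose restriction to $H^2(M)$ is
\[
\alpha\mapsto(\alpha,u)v-(\alpha,v)u.
\]
We say that $N_{u,v}$ is \emph{of type II} if $u$ and $v$ span an isotropic plane.

The logarithm $N$ of a type II monodromy has this form. Indeed, its image on $H^2(M)$ is isotropic, since $N^2$ vanishes there. This image is the weight $1$ part of the limit mixed Hodge structure, and it has dimension $2$ because $h^{2,0}=1$. It is also orthogonal to the polarization, so $b_2(M)\ge5$.

\begin{lem}\label{conj}
Assume $b_2(M)\ge5$. Any two operators of type II are conjugate by an automorphism of the graded ring $H^*(M)$ that fixes all Chern classes.
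\end{lem}

\begin{proof}
Let $N_{u,v}$ and $N_{u',v'}$ be given. Witt's theorem provides an isometry $g$ with $gu=u'$ and $gv=v'$. Since $b_2\ge5$, there is a non-isotropic vector orthogonal to $u'$ and $v'$. Composing with its reflection if necessary, we may assume $\det g=1$.

Write $g$ as a product of exponentials of elements of $\so(H^2(M))$. By (i) and (ii), the same product defines a graded ring automorphism of $H^*(M)$ that fixes the Chern classes. It conjugates $N_{u,v}$ to $N_{u',v'}$.
\end{proof}

The cohomology ring, the Chern classes, and $\bar\Fg$ are unchanged by deformation. Hence it suffices to prove (\ref{maineq}) for one operator of type II on one deformation of $M$.

\section{Lagrangian fibrations}\label{sec2}

The deformation is supplied by the following theorem. It combines the SYZ theorem \cite{EM,OA1} with the identification of the base \cite{OA2,Liu}; see \cite[Sections 1 and 2.1]{FWZ} for this formulation.

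\begin{thm}\label{syz}
A hyper-K\"ahler manifold with $b_2\ge5$ is deformation equivalent to a projective one that admits a Lagrangian fibration over $\BP^n$.
\end{thm}

For the rest of this section, $M$ is projective and $\pi:M\to B=\BP^n$ is a Lagrangian fibration. Put $\beta=\pi^*c_1(\CO_B(1))$, so that $(\beta,\beta)=0$. A class is \emph{supported over} a Zariski closed subset $S\subset B$ if it restricts to zero on $\pi^{-1}(B\setminus S)$.

\subsection{An operator coming from the base}
Set
\[
N_\pi=[\Lambda_\sigma,L_\beta].
\]
This is a degree $0$ element of $\Fg$ of Hodge bidegree $(-1,1)$. It kills $H^0(M)$, so it lies in $\bar\Fg$.

Normalize $\Lambda_\sigma$ by $\Lambda_\sigma(\sigma)=n$. Then $\Lambda_\sigma(\sigma\beta)=(n-1)\beta$, and therefore $N_\pi(\sigma)=-\beta$. Moreover, $N_\pi$ kills $\bar\sigma$ and maps $H^{1,1}(M)$ into $\BC\bar\sigma$. Skew-symmetry now gives
\[
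N_\pi=\frac{1}{(\sigma,\bar\sigma)}N_{\beta,\bar\sigma}.
\]
Thus $N_\pi$ is of type II.

\begin{prop}\label{vanish}
Let $y\in H^*(M)$ be supported over $S$, and let $k>\dim S$. Then
\[
y\cdot N_\pi^kH^*(M)=0\qquad\text{and}\qquad N_\pi^k\big(y\cdot H^*(M)\big)=0.
\]
\end{prop}

\begin{proof}
Let $\omega$ be a Fubini--Study form on $B$ with $[\pi^*\omega]=\beta$. Contraction with $\sigma^{-1}$ and multiplication by $\pi^*\omega$ both commute with $\bar\partial$. Their commutator $\nu$ is an endomorphism of the Dolbeault complex that induces $N_\pi$.

Contraction with $\sigma^{-1}$ commutes with multiplication by $(0,1)$-forms. Its commutator with multiplication by a $(1,0)$-form is contraction with a vector field. In local coordinates $z_1,\dots,z_n$ on $B$, we can therefore write
\[
\nu=\sum_{j=1}^n\pi^*d\bar z_j\wedge\iota_{v_j},
\]
where the $v_j$ are smooth vector fields of type $(1,0)$. Each $\iota_{v_j}$ anticommutes with multiplication by each $\pi^*d\bar z_l$. Hence the image of $\nu^k$ lies in the ideal generated by pullbacks of $(0,k)$-forms from $B$.

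Let $f:Y\to M$ be the disjoint union of resolutions of the irreducible components of $\pi^{-1}(S)$. The differential of $\pi\circ f$ has rank less than $k$, so $\pi\circ f$ pulls back every $(0,k)$-form to zero. It follows that
\[
f^*\circ N_\pi^k=0.
\]
By \cite[Corollaire 8.2.8]{De}, a class that vanishes on the complement of $\pi^{-1}(S)$ lies in the image of the Gysin map $f_*$. Writing $y=f_*y'$, we find
\[
y\cdot N_\pi^kx=f_*\big(y'\cdot f^*N_\pi^kx\big)=0
\]
for all $x$. This is the first assertion.

Since $N_\pi$ is a derivation that kills the top cohomology, we have
\[
\int_MN_\pi^k(yx')\cdot x=(-1)^k\int_Myx'\cdot N_\pi^kx=0
\]
for all $x$ and $x'$. Poincar\'e duality gives the second assertion.
\end{proof}

\subsection{The support of a Chern class}
Consider the closed conic subset
\[
\Sigma=\big\{(b,\xi)\in T^*B:\ \xi\circ d\pi_m=0\text{ for some }m\in\pi^{-1}(b)\big\}.
\]
It contains the zero section. We recall a standard estimate.

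\begin{lem}\label{dim}
We have $\dim\Sigma\le n$.
\end{lem}

\begin{proof}
The set $\Sigma$ is the image of
\[
\widetilde\Sigma=\{(m,\xi)\in M\times_BT^*B:\ \xi\circ d\pi_m=0\}.
\]
The Liouville form of $T^*B$ pulls back to zero on the smooth locus of $\widetilde\Sigma$, by the equation defining $\widetilde\Sigma$. By generic smoothness, it vanishes on a dense open subset of each component of $\Sigma$. These components are therefore isotropic.
\end{proof}

\begin{prop}[cf.\ Voisin \cite{Vo}]\label{support}
For $0\le a\le n$, the class $c_{2a}$ is supported over a closed subset $S_a\subset B$ with $\dim S_a\le n-a$.
\end{prop}

\begin{proof}
We argue by induction on $a$, starting from $S_0=B$. Let $a\ge1$ and $r=n-a+1$.

Since $\Sigma$ is conic, it defines a closed subset $\Sigma'$ of the total space of $\Omega_B^1(2)$. By Lemma \ref{dim}, $\Sigma'$ has codimension at least $n$. Choose general sections $s_1,\dots,s_r$ of the globally generated bundle $\Omega^1_B(2)$, and set
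\[
I=\Big\{(b,[t_1:\dots:t_r])\in B\times\BP^{r-1}:\ \sum_it_is_i(b)\in\Sigma'\Big\}.
\]
For fixed $b$ and $t\ne0$, the map $(s_i)\mapsto\sum t_is_i(b)$ is a linear surjection onto the fiber. A dimension count gives
\[
\dim I\le(n+r-1)-n=n-a.
\]
Let $S$ be the image of $I$ in $B$, and put $U=\pi^{-1}(B\setminus S)$.

On $U$, the forms $\pi^*s_i$ define a subbundle
\[
W=\pi^*\CO_B(-2)^{\oplus r}\subset\Omega^1_U.
\]
It is isotropic for $\sigma^{-1}$: this holds along the smooth fibers because they are Lagrangian, and everywhere by continuity. The filtration $W\subset W^\perp\subset\Omega^1_U$ has graded pieces $W$, a bundle $Q$ of rank $2n-2r=2a-2$, and $W^\vee$. Consequently
\[
c(Q)=c(\Omega^1_U)\,(1-4\beta^2)^{-r}\quad\text{in }H^*(U).
\]
As $c_{2a}(Q)=0$, the class
\begin{equation}\label{corr}
c_{2a}+\sum_{k=1}^a4^k\binom{r+k-1}{k}\beta^{2k}c_{2a-2k}
\end{equation}
is supported over $S$.

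For $1\le k\le a$, the class $\beta^{2k}$ is supported over a general linear subspace of codimension $2k$, which is empty if $2k>n$. By induction, $c_{2a-2k}$ is supported over $S_{a-k}$. Cup product in cohomology with supports shows that $\beta^{2k}c_{2a-2k}$ is supported over the intersection, whose dimension is at most $n-a-k$. In view of (\ref{corr}), we may take $S_a$ to be the union of $S$ and these intersections.
\end{proof}

\section{Monodromy}\label{sec3}

We now return to a type II degeneration with smooth fiber $M$.

\subsection{Proof of Theorem \ref{main}}
Since $b_2(M)\ge5$, Theorem \ref{syz} and Lemma \ref{conj} allow us to assume that $M$ has a Lagrangian fibration $\pi$ and that $N=N_\pi$. For $j\ge a$, Proposition \ref{support} shows that $c_{2j}$ is supported over a subset of dimension at most $n-a$. Proposition \ref{vanish} then gives
\begin{equation}\label{both}
N^{n-a+1}J_a=0,\qquad J_a\cdot N^{n-a+1}H^*(M)=0.
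\end{equation}

For the second assertion, put $k=n-a$. The generalized Fujiki relation, which follows from the $\bar\Fg$-invariance of $c_{2a}$, reads
\[
\int_Mc_{2a}\,\alpha^{2k}=C\,(\alpha,\alpha)^k.
\]
By hypothesis $C\ne0$. Choose $\gamma\in H^2(M)$ with $v=N\gamma\ne0$, and choose $\alpha$ with $(\alpha,v)\ne0$. Then $Nv=0$ and $(v,v)=0$. Since $N$ is a derivation that kills $c_{2a}$,
\[
N^k(c_{2a}\gamma^k)=k!\,c_{2a}v^k.
\]
Apply the Fujiki relation to $\alpha+tv$ and take the coefficient of $t^k$. This yields
\[
\binom{2k}{k}\int_Mc_{2a}v^k\alpha^k=2^kC\,(\alpha,v)^k\ne0.
\]
Hence $N^kJ_a\ne0$. \qed

\subsection{Proof of Theorem \ref{second}}
We use the description of nilpotency indices by weights from \cite{GKLR}. Choose a Cartan subalgebra of $\Fg\simeq\so(b_2+2)$, with standard coordinates $(x_0,x_1,x_2,\dots)$ on weights, such that $H^{p,q}(M)$ has
\[
x_0=\frac{p+q}{2}-n,\qquad x_1=\frac{p-q}{2}.
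\]
Weights in even cohomology have integral coordinates.

A root vector for the root $(0,1,1,0,\dots,0)$ is an operator of type II, and the corresponding coroot acts by $x_1+x_2$. Lemma \ref{conj} and the representation theory of $\mathfrak{sl}_2$ give
\begin{equation}\label{weights}
\nilp(H^{2k}(M))=\max\{x_1+x_2:\ (k-n,x_1,x_2,\dots)\text{ is a weight}\}.
\end{equation}

Suppose that the conjecture fails. Then some weight in even cohomology satisfies $|x_0|+x_1+x_2>n$. Since $b_2+2\ge7$, the Weyl group can change the signs of the first three coordinates arbitrarily. So there is an irreducible summand $V$ of the even cohomology whose highest weight $\mu$ satisfies
\begin{equation}\label{bad}
\mu_0+\mu_1+\mu_2\ge n+1,\qquad\mu_0\ge\mu_1\ge\mu_2\ge0.
\end{equation}

All weights satisfy $x_0+x_1=p-n\le n$. Equality occurs only on $\bigoplus_qH^{2n,q}(M)$, which is spanned by the classes $\sigma^n\bar\sigma^j$. These classes lie in the module of Section \ref{known}\,(iv), and that module does not satisfy (\ref{bad}). Hence $\mu_0+\mu_1\le n-1$.

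Put
\[
a=n+1-\mu_0-\mu_1.
\]
Then $2\le a\le\mu_2$, and therefore
\[
3a\le a+\mu_0+\mu_1=n+1.
\]

By Weyl symmetry, $V$ has the weight $(\mu_2,\mu_0,\mu_1,\mu_3,\dots)$. Consider the subalgebra $\so(b_2-2)\subset\Fg$ belonging to the coordinates other than $x_1$ and $x_2$. It preserves $x_1$ and $x_2$. Since $b_2-2\ge3$, it contains an $\mathfrak{sl}_2$-triple whose semisimple element acts by $2x_0$. It follows that every integer between $-\mu_2$ and $\mu_2$ occurs as $x_0$ among the weights of $V$ with $(x_1,x_2)=(\mu_0,\mu_1)$.

Taking $x_0=-a$ in (\ref{weights}), we obtain
\[
\nilp(H^{2n-2a}(M))\ge\mu_0+\mu_1=n-a+1.
\]
So there is a nonzero class $x\in N^{n-a+1}H^{2n-2a}(M)$. The second identity in (\ref{both}) gives $J_a\cdot x=0$. \qed

\medskip
Such a class $x$ lies in the kernel of (\ref{lef}). As types I and III are known, Corollary \ref{cor} follows.

\begin{rmk}
The proof of Proposition \ref{support} uses the vanishing of Chern classes above the rank of $Q$. It does not give the same support for other monomials of the same degree, such as $c_2^a$, and we make no claim that $N^{n-a+1}$ annihilates the ideals they generate.
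\end{rmk}

\begin{thebibliography}{99}

\bibitem{De} P.~Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES 44 (1974).

\bibitem{EM} P.~Engel and M.~Mauri, \emph{Hyperk\"ahler SYZ conjecture}, arXiv:2610.12277.

\bibitem{FWZ} J.~Fu, S.~Wang, and Z.~Zheng, \emph{The second Betti number of hyperk\"ahler manifolds in high dimensions}, arXiv:2612.20935.

\bibitem{GKLR} M.~Green, Y.-J.~Kim, R.~Laza, and C.~Robles, \emph{The LLV decomposition of hyper-K\"ahler cohomology}, Math. Ann. 382 (2022).

\bibitem{HM} D.~Huybrechts and M.~Mauri, \emph{On type II degenerations of hyperk\"ahler manifolds}, Math. Res. Lett. 30 (2023).

\bibitem{KLSV} J.~Koll\'ar, R.~Laza, G.~Sacc\`a, and C.~Voisin, \emph{Remarks on degenerations of hyper-K\"ahler manifolds}, Ann. Inst. Fourier 68 (2018).

\bibitem{Liu} Z.~Liu, \emph{Smoothness criterion for Fano orbifolds and bases of Lagrangian fibrations}, arXiv:2610.20496.

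\bibitem{LL} E.~Looijenga and V.~Lunts, \emph{A Lie algebra attached to a projective variety}, Invent. Math. 129 (1997).

\bibitem{Na} Y.~Nagai, \emph{On monodromies of a degeneration of irreducible symplectic K\"ahler manifolds}, Math. Z. 258 (2008).

\bibitem{OA1} OpenAI, \emph{The strong hyperk\"ahler SYZ conjecture}, preprint, 2026.

\bibitem{OA2} OpenAI, \emph{Projective-space bases of Lagrangian fibrations}, preprint, 2026.

\bibitem{SY} J.~Shen and Q.~Yin, \emph{Topology of Lagrangian fibrations and Hodge theory of hyper-K\"ahler manifolds}, with an appendix by C.~Voisin, Duke Math. J. 171 (2022).

\bibitem{So} A.~Soldatenkov, \emph{Limit mixed Hodge structures of hyperk\"ahler manifolds}, Mosc. Math. J. 20 (2020).

\bibitem{Ve} M.~Verbitsky, \emph{Cohomology of compact hyper-K\"ahler manifolds and its applications}, Geom. Funct. Anal. 6 (1996).

\bibitem{Vo} C.~Voisin, \emph{On Chern classes of Lagrangian fibered hyper-K\"ahler manifolds}, preprint.

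\end{thebibliography}
\end{document}
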